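\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem*{hypX}{Hypothesis X}
\newtheorem*{hypS}{Hypothesis S}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calR}{\mathcal R}
\newcommand{\calC}{\mathcal C}
\newcommand{\calW}{\mathcal W}
\newcommand{\cube}{\{0,1\}^d}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\sh}{\operatorname{sh}}

\title{Hardness of deterministic epsilon-net construction and
discrepancy minimization in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Random choices give small $\eps$-nets and colorings of low discrepancy in any dimension $d$, at the price of a small probability of failure. The known general constructions that never fail take time exponential in $d$. We ask whether polynomial time is possible.

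For half-spaces, we show that not even the trivial bounds can be improved. Let $C$ and $\eps,\gamma>0$ be any constants. Given $n=d^C$ points, no deterministic or Las Vegas algorithm running in quasi-polynomial time can find an $\eps$-net with $(1-\eps-\gamma)n$ points, find a coloring with discrepancy $(1/2-\gamma)n$, or compress the set to $n$ bits while preserving all half-space counts up to $(1/2-\gamma)n$. Up to rounding, all three tasks are trivial for $\gamma=0$. The result assumes that sparse random systems of parity equations have no short certificates of being far from satisfiable. For axis-parallel boxes, an analogous assumption shows that the trivial bounds are optimal up to constant factors.

These results come from an unconditional theorem that holds for every family of ranges. If each point set has \emph{one} small net with a short certificate, then \emph{almost every} random sample has a short certificate of being a net, with slightly weaker parameters. Constructing a guaranteed net is therefore no easier than certifying a random one.
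\end{abstract}

\section{Introduction}

Nets, approximations and low-discrepancy colorings replace a large point set by a small one that behaves similarly with respect to a family of ranges. They are the main tools for removing randomness from geometric algorithms; see~\cite{Ch00}. With randomness they are easy to obtain. For $n$ points in $\R^d$ and half-spaces or boxes as ranges, a random sample of size $O(\frac d\eps\log\frac1\eps)$ is likely to be an $\eps$-net~\cite{HW87,BEHW89}, and a random coloring is likely to have discrepancy $O(\sqrt{dn})$.

Obtaining these objects with certainty appears to be much harder. The classical deterministic constructions take time $(d/\eps)^{O(d)}n$~\cite{CM96,BCM99}. The obvious alternative is to draw a sample and check it. However, Giannopoulos, Knauer, Wahlstr\"om and Werner~\cite{GKWW12} proved that checking is co-NP-hard, and co-W[1]-hard with respect to $d$.

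Their theorem concerns samples chosen by an adversary. An algorithm that builds its own net never has to check such a sample, and it might guarantee its output by other means. This leaves the question we study here: \emph{can a net of size $\poly(d/\eps)$ be constructed in polynomial time, without any chance of error?} We show that every such algorithm would yield short certificates for almost all random samples. From this we derive a negative answer, under hypotheses on random formulas, and for half-spaces we find the exact threshold.

\subsection{Certificates and random formulas.}
A \emph{verifier} is a deterministic algorithm that reads a statement and a string, and never accepts if the statement is false. If it accepts within $T$ steps, the string is a \emph{certificate of cost $T$}. No restriction is placed on how the verifier reasons, or on how long it takes to find the string.

An algorithm has \emph{zero error} if all of its outputs are correct and, on every input, it produces an output within its time bound with positive probability. Deterministic and Las Vegas algorithms have zero error. The random bits of a successful run certify that its output is correct. Logarithms are to base $2$, and \emph{quasi-polynomial} in $m$ means $2^{(\log m)^{O(1)}}$.

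Consider $m$ Boolean variables. A \emph{$k$-XOR equation} is a $k$-tuple of literals on distinct variables. It is satisfied if an odd number of these literals are true. A \emph{$k$-clause} is a set of $k$ literals on distinct variables, and is satisfied if one of them is true. In a random instance, the equations or clauses are uniform and independent.

\begin{hypX}
There is an integer $b\ge1$ for which the following holds. Let $k=\lceil\log m\rceil^b$, and draw $M=\lceil m^{k^{2/3}}\rceil$ random $k$-XOR equations. There is no verifier for which, with probability $1-o(1)$, the statement ``every assignment satisfies fewer than $0.51M$ equations'' has a certificate of cost quasi-polynomial in $m$.
\end{hypX}

\begin{hypS}
For every $B$ there is a constant $k$ for which the following holds. There is no verifier for which, with probability $1-o(1)$, the unsatisfiability of $m^B$ random $k$-clauses has a certificate of polynomial cost.
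\end{hypS}

These are nondeterministic versions of assumptions in the style of Feige~\cite{Fe02}, which were used for learning problems in~\cite{Da16} and~\cite{DS16}, respectively. They are average-case assumptions, and stronger than $\mathrm{NP}\ne\mathrm{coNP}$. Assumptions of this kind go back to Rudich~\cite{Ru97}.

Both leave a wide margin to what is known. Spectral certificates need about $m^{k/2}$ constraints, and this is tight for low-degree sum-of-squares proofs~\cite{KMOW17}. For plain unsatisfiability, the combinatorial certificates of~\cite{FKO06,GKM22} lower the exponent $k/2$ by less than $1/2$. For bounds like the one in Hypothesis~X, no improvement by nondeterminism is known; see~\cite[Remark 6.11]{LRZ26}. The recent satisfiability algorithms discussed in~\cite{MIT26} take time $2^{m^{1-o(1)}}$ and affect neither hypothesis.

\subsection{Discrepancy and epsilon-nets}
For every $d$, let $\calR$ be a family of subsets of $\R^d$, the \emph{ranges}. Our main examples are half-spaces, axis-parallel boxes, and \emph{stars}, which are the boxes $[0,b_1]\times\dots\times[0,b_d]$ inside the unit cube. All input points will lie in $\cube$, so numerical precision plays no role.

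Let $P$ be a set of $n$ points. A set $S\subseteq P$ is an \emph{$\eps$-net} for $P$ if it meets every range $R$ with $|R\cap P|\ge\eps n$. Any subset with more than $(1-\eps)n$ points is an $\eps$-net.

The \emph{discrepancy} of a coloring $P=P_r\uplus P_b$ is
\[ \max_{R\in\calR}\bigl|\,|R\cap P_r|-|R\cap P_b|\,\bigr|. \]
Any balanced coloring has discrepancy at most $\lceil n/2\rceil$.

A \emph{summary} of $P$ with error $\Delta$ is a bit string from which $|R\cap P|$ can be recovered, up to an additive error $\Delta$, for every range $R$. The decoder is a fixed function of $d$, the string and $R$, and it need not be efficient. The empty string is a summary with error $n/2$. For half-spaces or boxes, a random sample of $O(d/\eps^2)$ points is likely to be a summary with error $\eps n$~\cite{VC71,LLS01}. It occupies $O(d^2/\eps^2)$ bits.

\subsection{Our results}
We consider three search problems. In each of them, the input is a set $P\subseteq\cube$ of $n=d^C$ points, where $C$ is a fixed positive integer. An algorithm solves the problem if it does so for all such inputs and all large $d$.

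\begin{definition} ($d$-\textsc{Net-Construction}) Find an $\eps$-net for $P$ with at most $s$ points.
\end{definition}
\begin{definition} ($d$-\textsc{Red-Blue-Coloring}) Find a coloring of $P$ with discrepancy at most $\Delta$.
\end{definition}
\begin{definition} ($d$-\textsc{Summary}) Find a summary of $P$ with at most $n$ bits and error $\Delta$.
\end{definition}

Our main result says that, for half-spaces, the three trivial bounds are asymptotically the best that can be guaranteed.

\begin{theorem}\label{Thm:Main}
Assume Hypothesis~X, and let $C\ge1$ and $\eps,\gamma\in(0,1)$ be constants. For half-spaces, no zero-error algorithm running in time quasi-polynomial in $d$ solves
\begin{itemize}
\item[(a)] $d$-\textsc{Net-Construction} with $s=(1-\eps-\gamma)n$, or
\item[(b)] $d$-\textsc{Red-Blue-Coloring} with $\Delta=(1/2-\gamma)n$, or
\item[(c)] $d$-\textsc{Summary} with $\Delta=(1/2-\gamma)n$.
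\end{itemize}
\end{theorem}

For example, let $n=d^{100}$. A random sample of $O(d)$ points is almost surely a $1/2$-net, but an efficient algorithm that never errs cannot get below $0.49n$ points. A random coloring has discrepancy $O(n^{0.505})$, but such an algorithm cannot get below $0.49n$. Some hypothesis is needed for these statements, because all three problems can be solved in polynomial time if $\mathrm P=\mathrm{NP}$ and $C\ge3$. In Section~\ref{Sec:ConstantArity} we also obtain the theorem, for polynomial time, from a different hypothesis with constraints of constant arity.

The link between construction and verification needs no hypothesis.

\begin{theorem}\label{Thm:Equivalence}
Let $\calR$ be any family of ranges, let $\eps\in(0,1/3)$ be rational, and let $s=s(d)\ge1$ be an integer. Suppose that, for some verifier, every $P\subseteq\cube$ has an $\eps$-net of size at most $s$ with a certificate of cost $\poly(|P|,d)$. Then there is a verifier such that, for every $P\subseteq\cube$, a random sample of $\lceil\frac{8s}\eps\log\frac4\eps\rceil$ points of $P$ is, with probability at least $1-4^{-s}$, a $3\eps$-net with a certificate of cost $\poly(|P|,d)$.
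\end{theorem}

Conversely, a certified random sample is a certified net. So certified nets of size $O_\eps(s)$ exist for all $P$ and all $\eps$ \emph{if and only if} random samples of size $O_\eps(s)$ can be certified for all $P$ and all $\eps$.

Finally, we treat other ranges. Here the trivial bounds are optimal up to a constant factor.

\begin{theorem}\label{Thm:Boxes}
Assume Hypothesis~S, and let the ranges be stars, boxes, balls or half-spaces. For every $C$ there is a $K$ such that no zero-error algorithm running in polynomial time solves $d$-\textsc{Net-Construction} with $s=(1-K\eps)n$, for any constant $\eps\in(0,1/K)$. The same holds for $d$-\textsc{Red-Blue-Coloring} and $d$-\textsc{Summary} with $\Delta=n/K$.
\end{theorem}

All three theorems are proved through one intermediate object, the \emph{blocking pair}, which is introduced in Section~\ref{Sec:Pairs}.

\subsection{Related work.}
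Deterministic constructions of nets and approximations were given in \cite{Ma95,CM96,BCM99}; see~\cite{Ch18} for later work on their dependence on $d$. Chattopadhyay, Klivans and Kothari~\cite{CKK12} studied whether the factor $d^{O(d)}$ can be avoided. They did avoid it for ranges that are uniformly approximated by polynomials of low degree and low weight, and gave a hardness result for ranges defined by circuits. For half-spaces and the \emph{uniform} measure on the discrete cube or the sphere, explicit nets of polynomial size are known~\cite{RS10}. We know of no earlier hardness result for constructing nets of arbitrary point sets with respect to half-spaces or boxes. The NP-hardness of discrepancy minimization~\cite{CNN11} is of a different nature, as it concerns doing better than a random coloring.

The idea that a deterministic algorithm for a problem solved by random guessing yields unlikely certificates comes from work on range avoidance~\cite{ILW23,CL24,RWZ25}. Closest to us are Li, Ren and Zhong~\cite{LRZ26}. They use Pajor's form~\cite{Pa85} of the Sauer--Shelah lemma for this purpose, and relate the remote point problem for $k$-XOR to nondeterministic refutation. There the algorithm outputs a string that lies outside a given set, or far from it. A net only yields a one-sided implication about the ranges that miss it. We combine many such implications in a linear program, and analyze its fractional solutions with a weighted variant of Pajor's lemma. The notion of shattering in this variant is that of partial concept classes~\cite{AHHM21}.

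Two ingredients of Section~\ref{Sec:HalfSpaces} are due to Daniely~\cite{Da16}: treating a group of equations as one point, and computing parity by a polynomial of low degree near the middle of the cube.

\section{Blocking Pairs and the Verification of Random Samples}\label{Sec:Pairs}

\begin{definition}
Let $0<\rho<1$. Two disjoint finite sets $S$ and $D\ne\emptyset$ form a \emph{$\rho$-blocking pair} if every range that is disjoint from $S$ contains at most $\rho|D|$ points of $D$. A set $Q$ \emph{contains} the pair if $S\cup D\subseteq Q$.
\end{definition}

For half-spaces, a Radon partition of $d+2$ points is a blocking pair with $\rho=1-1/(d+1)$, and it can be found by linear algebra. We will see that pairs with a constant $\rho<1$ are far more powerful.

\begin{theorem}\label{Thm:Sampling}
Let $\calR$ be any family of ranges, let $\rho,\gamma\in(0,1)$ be rational, and let $V$ be a verifier for $\rho$-blocking pairs. There is a verifier $V'$ for $(\rho+\gamma)$-nets with the following property. Let $P\subseteq\cube$, and suppose that every $n$-element subset of $P$ contains a $\rho$-blocking pair with a $V$-certificate of cost at most $T$. Draw
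\[ L\ge\frac{4n}\gamma\log\frac4\gamma \]
points of $P$ uniformly and independently. With probability at least $1-2^{-n}$, they form a $(\rho+\gamma)$-net for $P$ that has a $V'$-certificate of cost $\poly(|P|,d,T)$.
\end{theorem}

\subsection{The idea.}
Suppose that a range misses the sample. Each blocking pair whose first set lies in the sample imposes a linear inequality on the indicator vector of this range. The certificate is a list of such inequalities that no large range can satisfy, even fractionally.

If there is no such list, then there is a large fractional solution. Its big entries form a set that avoids the sample. This set need not be a range, but it respects all the pairs. We show that if many samples had such a set, then these sets would shatter $n$ points. This is impossible, because the $n$ points contain a pair.

\subsection{Preparations.}
Fix $P$ and $\gamma$. A \emph{family of length $L$} is a set $\calC$ of pairs $(y,W)$, where $y\in P^L$ and $W\subseteq P$ has at least $\gamma|P|$ points. Let $\dens(\calC)$ be the fraction of all $y\in P^L$ that occur in $\calC$.

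A \emph{word} is a map $a\colon J\to P$ with $J\subseteq[L]$. Its length is $|J|$ and its weight is $|P|^{-|J|}$. We say that $\calC$ \emph{shatters} $a$ if for every $I\subseteq J$ there is a pair $(y,W)\in\calC$ with
\[ a_j=y_j\quad\text{for } j\in I,\qquad a_j\in W\quad\text{for } j\in J\setminus I. \]
Every restriction of a shattered word is shattered. Let $\sh(\calC)$ be the total weight of the words that $\calC$ shatters.

\begin{lemma}\label{Lemma:Shatter}
Every family $\calC$ of length $L$ satisfies $\sh(\calC)\ge(1+\gamma)^L\dens(\calC)$.
\end{lemma}
\begin{proof}
We use induction on $L$. For $L=0$, both sides are $1$ if $\calC\neq\emptyset$, and $0$ otherwise. Let $L\ge1$. For each $p\in P$, define two families of length $L-1$:
\begin{align*}
\calC_p&=\{(y',W)\mid ((y',p),W)\in\calC\},\\
\calC^p&=\{(y',W)\mid ((y',p'),W)\in\calC\text{ for some }p'\in P,\text{ and }p\in W\}.
\end{align*}
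The average of $\dens(\calC_p)$ over $p$ equals $\dens(\calC)$. The sequences $y'$ that are prefixes of some sequence in $\calC$ make up at least a $\dens(\calC)$-fraction of $P^{L-1}$. Each of them occurs in $\calC^p$ for at least $\gamma|P|$ points $p$. So the average of $\dens(\calC^p)$ is at least $\gamma\dens(\calC)$. By induction,
\begin{equation}\label{Eq:Induction}
\frac1{|P|}\sum_{p\in P}\bigl(\sh(\calC_p)+\sh(\calC^p)\bigr)\ge(1+\gamma)^{L}\dens(\calC).
\end{equation}

Among the words shattered by $\calC$, let $Z_0$ be the weight of those that do not use position $L$. Let $Z_p$ be the weight of those that have the letter $p$ there. A word that is shattered by $\calC_p$ or by $\calC^p$ is shattered by $\calC$. If it is shattered by both, then $\calC$ also shatters its extension by $a_L=p$: we use $\calC_p$ when $L\in I$, and $\calC^p$ when $L\notin I$. The extension is lighter by a factor of $|P|$. Hence
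\[ \sh(\calC_p)+\sh(\calC^p)\le Z_0+|P|\,Z_p. \]
So the left-hand side of~\eqref{Eq:Induction} is at most $Z_0+\sum_pZ_p=\sh(\calC)$.
\end{proof}

\subsection{The certificate.}
Let $N\subseteq P$. A certificate that $N$ is a $(\rho+\gamma)$-net is a list of pairs $(S,D)$ with $S\subseteq N$ and $D\subseteq P$, each with a $V$-certificate. The verifier $V'$ checks these conditions. It then accepts if the following system in the variables $\mu(p)$, $p\in P$, is infeasible:
\begin{align}
&0\le\mu\le1,\qquad \mu(p)=0\text{ for }p\in N,\qquad \sum_{p\in P}\mu(p)\ge(\rho+\gamma)|P|,\label{Eq:Base}\\
&\sum_{p\in D}\mu(p)\le\rho|D|\qquad\text{for each listed pair }(S,D).\label{Eq:Pair}
\end{align}
Feasibility is decided in polynomial time by linear programming.

If $N$ is not a $(\rho+\gamma)$-net, some range misses $N$ and contains at least $(\rho+\gamma)|P|$ points. Its indicator vector satisfies~\eqref{Eq:Base} and~\eqref{Eq:Pair}. Thus $V'$ never accepts a false statement.

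\subsection{Most samples have a certificate.}
Let $\calW$ be the set of all $\rho$-blocking pairs in $P$ with a $V$-certificate of cost at most $T$. For $y\in P^L$, let $N(y)$ be the set of its entries. Call $y$ \emph{bad} if the system for $N=N(y)$ is feasible even when we list all pairs $(S,D)\in\calW$ with $S\subseteq N(y)$.

Suppose that $y$ is not bad. By Helly's theorem in $\R^{|P|}$, at most $|P|+1$ of the inequalities~\eqref{Eq:Pair} already contradict~\eqref{Eq:Base}. The corresponding pairs form a certificate of cost $\poly(|P|,d,T)$. So the next lemma completes the proof of Theorem~\ref{Thm:Sampling}.

\begin{lemma}\label{Lemma:Bad}
At most a $2^{-n}$-fraction of all $y\in P^L$ are bad.
\end{lemma}
\begin{proof}
For each bad $y$, choose a feasible solution $\mu$ and set $W(y)=\{p\mid\mu(p)>\rho\}$. This set is disjoint from $N(y)$. It has at least $\gamma|P|$ points, because
\[ (\rho+\gamma)|P|\le\sum_p\mu(p)\le|W(y)|+\rho|P|. \]
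Moreover, by~\eqref{Eq:Pair},
\begin{equation}\label{Eq:Respect}
\text{no }(S,D)\in\calW\text{ has both }S\subseteq N(y)\text{ and }D\subseteq W(y).
\end{equation}

Let $\calC=\{(y,W(y))\mid y\text{ is bad}\}$, and assume that $\calC$ shatters a word $a$ of length $n$. The letters of $a$ are distinct: if $a_i=a_j$ with $i\ne j$, then the choice $I=\{i\}$ gives a point in $N(y)\cap W(y)$. So the letters form an $n$-element set, which contains a pair $(S,D)\in\calW$. Now the choice $I=\{j\mid a_j\in S\}$ gives a bad $y$ that violates~\eqref{Eq:Respect}.

Hence all shattered words are shorter than $n$. The words of length $i$ have total weight $\binom Li$. Write $L=\lambda n$. Lemma~\ref{Lemma:Shatter} and the inequality $1+\gamma\ge2^\gamma$ give
\[ \dens(\calC)\le(1+\gamma)^{-L}\sum_{i<n}\binom Li\le\bigl(2^{-\gamma\lambda}e\lambda\bigr)^n. \]
It remains to check that $\gamma\lambda\ge\log(2e\lambda)$. Let $z=4/\gamma\ge4$. At $\lambda=z\log z$, the claim reads $3\log z\ge\log(2e)+\log\log z$, which is true. From there on, $\gamma\lambda-\log(2e\lambda)$ is increasing in $\lambda$.
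\end{proof}

\section{Nets, Colorings and Summaries}\label{Sec:Adapt}

We now show that each of the three search problems produces certified blocking pairs.

\begin{lemma}\label{Lemma:Tasks}
Let $n=d^C$, and let $\rho\in(0,1)$ and $\theta\in(0,1/2]$ be rational constants. Suppose that a zero-error algorithm with running time $T$ solves one of the following:
\begin{itemize}
\item[(a)] $d$-\textsc{Net-Construction} with $\eps n\le\rho(n-s)$;
\item[(b)] $d$-\textsc{Red-Blue-Coloring} with $2\Delta\le\rho n$;
\item[(c)] $d$-\textsc{Summary} with $2\Delta\le\rho(1-\theta)n$.
\end{itemize}
Then there is a verifier such that, for large $d$, every set $Q$ of $n^2$ points in $\cube$ contains a $\rho$-blocking pair with a certificate of cost $\poly(n,T)$.
\end{lemma}
\begin{proof}
(a) Run the algorithm on $n$ points of $Q$. Let $S$ be the net and let $D$ be the rest of these points. A range that misses $S$ contains fewer than $\eps n\le\rho|D|$ points of $D$.

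(b) Color $n$ points of $Q$. Let $D$ be a largest color class and let $S$ be the other one. A range that misses $S$ contains at most $\Delta\le\rho|D|$ points of $D$.

(c) Fix one successful run for each $n$-element subset of $Q$. There are at least $n^n$ such subsets and fewer than $2^{n+1}$ summaries. So more than $n^n2^{-n-1}$ subsets share one summary. Let $S$ be one of them. The number of $n$-element sets $S'\subseteq Q$ with $|S'\setminus S|\le(1-\theta)n$ is at most
\[ 2^n\sum_{i\le(1-\theta)n}\binom{n^2}i\le2^n(2en)^{(1-\theta)n}, \]
which is less than $n^n2^{-n-1}$ for large $n$. Hence some $S'$ has the same summary as $S$, while $D=S'\setminus S$ has more than $(1-\theta)n$ points. The decoder gives the same answers for $S$ and $S'$. So a range that misses $S$ contains at most $2\Delta\le\rho|D|$ points of $S'$.

In each case, the certificate consists of the inputs and the random bits of the one or two runs. The verifier repeats these runs and checks that $(S,D)$ arises as described, including the bound on $|D|$ in~(c). It rejects if $d$ is below the value from which the algorithm is correct. Since the algorithm has no incorrect outputs, only $\rho$-blocking pairs are accepted.
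\end{proof}

The argument for~(a) applies to any certified net. Under the assumption of Theorem~\ref{Thm:Equivalence}, every set $Q$ of $2s$ points has a certified $\eps$-net $S$ with $|S|\le|Q\setminus S|$. This certifies that $(S,Q\setminus S)$ is a $2\eps$-blocking pair. We apply Theorem~\ref{Thm:Sampling} with $n=2s$, $\rho=2\eps$ and $\gamma=\eps$. This proves Theorem~\ref{Thm:Equivalence}.

\section{Half-spaces}\label{Sec:HalfSpaces}

In this section we prove the following.

\begin{theorem}\label{Thm:PairsHard}
Assume Hypothesis~X, and let $C\ge1$ and $\rho<1$ be constants. There is no verifier for which, for all large $d$, every set of $d^C$ points in $\cube$ contains a $\rho$-blocking pair for half-spaces with a certificate of quasi-polynomial cost.
\end{theorem}

This implies Theorem~\ref{Thm:Main}. Indeed, we may decrease $\gamma$, so let it be rational and less than $1/2$. In part~(a) we may assume $\eps+\gamma\le1$, as otherwise $s<0$. We apply Lemma~\ref{Lemma:Tasks} with $\rho=1-\gamma$ and $\theta=\gamma$. Its three conditions hold because
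\[ \eps\le(1-\gamma)(\eps+\gamma)\qquad\text{and}\qquad 1-2\gamma\le(1-\gamma)^2\le1-\gamma. \]
The resulting verifier contradicts Theorem~\ref{Thm:PairsHard} with exponent $2C$.

\subsection{The idea.}
Each point will represent a group of equations. For each assignment $x$, there will be a half-space $H_x$ that contains almost all points, but no group in which $x$ satisfies clearly more than half of the equations. A random system splits into groups, and these form a random sample of the points. If the sample is a net, it meets every $H_x$. So every assignment does badly on some group.

A single bad group says little about the whole system. We therefore certify many different splittings at the same time. This is possible because the failure probability in Theorem~\ref{Thm:Sampling} is so small. An assignment that is good for the whole system would be good for all groups of one of the splittings.

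\subsection{The construction.}
Let $k$ and $M$ be as in Hypothesis~X, and let $m$ be large. We set
\[ g=k^3,\qquad w=\lceil k^{3/5}\rceil,\qquad t=4w+2,\qquad d=g\,(2mk+1)^t. \]
Let $E$ be the set of all $k$-XOR equations. A \emph{group} is an element of $E^g$.

For $e\in E$, let $\xi(e)\in\{0,1\}^{2mk}$ be the vector whose entry $(i,\ell)$ is $1$ exactly if the $i$-th literal of $e$ is $\ell$. Let $\phi(e)=(1,\xi(e))^{\otimes t}$. Every monomial of degree at most $t$ in the entries of $\xi(e)$ is an entry of $\phi(e)$. For a group $u=(e_1,\dots,e_g)$, we define
\[ \phi(u)=(\phi(e_1),\dots,\phi(e_g))\in\cube,\qquad P=\{\phi(u)\mid u\in E^g\}. \]
The map $\phi$ is injective. Both $d$ and $|P|\le(2m)^{kg}$ are quasi-polynomial in $m$. More precisely, $d\ge m$ and
\begin{equation}\label{Eq:Dimension}
\log d=O(k^{3/5}\log m)=o(\log M).
\end{equation}

\subsection{Encoding assignments.}
For an assignment $x$, let $\tau(e,x)$ be the number of true literals in $e$. Let
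\[ I=\{i\in\{0,\dots,k\}\mid |i-k/2|\le w\}. \]
We call $e$ \emph{typical} for $x$ if $\tau(e,x)\in I$.

\begin{lemma}\label{Lemma:HalfSpace}
For every assignment $x$, there is a half-space $H_x$ such that $\phi(u)\in H_x$ if and only if all equations of $u$ are typical for $x$ and $x$ violates at least $0.495g$ of them. It contains a $(1-o(1))$-fraction of $P$, uniformly in $x$.
\end{lemma}
\begin{proof}
Let $h_0$ be the polynomial of degree less than $|I|$ that is $1$ on the even elements of $I$ and $0$ on the odd ones. Let
\[ v(z)=\prod_{i\in I}(z-i)^2,\qquad h=h_0-\Lambda v, \]
where $\Lambda$ is so large that $h(i)\le-g$ for all $i\in\{0,\dots,k\}\setminus I$. The degree of $h$ is at most $2|I|\le t$.

For fixed $x$, the number $\tau(e,x)$ is a linear function of $\xi(e)$. Hence $h(\tau(e,x))$ is a linear function of $\phi(e)$, and the inequality
\[ \sum_{i=1}^gh(\tau(e_i,x))\ge0.495g \]
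defines a half-space $H_x$ in terms of $\phi(u)$. If all $e_i$ are typical, the sum is the number of violated equations. Otherwise it is at most $(g-1)-g<0$. This proves the first claim.

In a uniformly random group, the $kg$ literals take independent uniform truth values under $x$, because their signs are random. In particular, the equations are violated independently with probability $1/2$. By Hoeffding's inequality, the fraction of $P$ outside $H_x$ is at most
\[ 2g\,e^{-2w^2/k}+e^{-2g(0.005)^2}\le2k^3e^{-2k^{1/5}}+e^{-\Omega(k^3)}=o(1). \qedhere \]
\end{proof}

\subsection{The overall reduction.}
Suppose that a verifier as in Theorem~\ref{Thm:PairsHard} exists. Increasing $\rho$ if necessary, we may take it to be rational. Let $n=d^C$, $\gamma=(1-\rho)/2$ and $L=\lfloor M/g\rfloor$. By~\eqref{Eq:Dimension}, we have $L\ge\frac{4n}\gamma\log\frac4\gamma$ for large $m$.

Given a system of $M$ equations, we arrange the first $gL$ of them in an array $(e_{j,i})$ with $j\in\Z_L$ and $1\le i\le g$. Each vector $a\in\Z_L^g$ of cyclic shifts splits the array into the $L$ groups
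\[ u_j^a=(e_{j+a_1,1},\dots,e_{j+a_g,g}),\qquad j\in\Z_L. \]
Let $N^a=\{\phi(u^a_j)\mid j\in\Z_L\}\subseteq P$.

\begin{lemma}\label{Lemma:Sound}
Let $m$ be large. If every $N^a$ is a $(\rho+\gamma)$-net for $P$, then every assignment satisfies fewer than $0.51M$ equations.
\end{lemma}
\begin{proof}
Assume that $x$ satisfies at least $0.51M$ equations. Then it violates at most $0.49M\le0.491gL$ entries of the array. Fix $j$ and choose $a$ uniformly at random. The group $u_j^a$ takes one uniformly random entry from each column, independently. So the number of its violated equations is a sum of $g$ independent indicator variables, with total mean at most $0.491g$. By Hoeffding's inequality, it reaches $0.495g$ with probability $e^{-\Omega(g)}$.

We have $\log L\le\log M=O(k^{5/3})$ and $g=k^3$, so $Le^{-\Omega(g)}<1$. Hence there is an $a$ for which $x$ violates fewer than $0.495g$ equations in each of the $L$ groups. By Lemma~\ref{Lemma:HalfSpace}, the half-space $H_x$ misses $N^a$. But it contains at least $(\rho+\gamma)|P|$ points, since $\rho+\gamma$ is a constant less than $1$. This is a contradiction.
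\end{proof}

As the certificate for the system, we take one net certificate from Theorem~\ref{Thm:Sampling} for each $a\in\Z_L^g$. The verifier builds $P$ and the sets $N^a$, checks all these certificates, and rejects if $m$ is too small for Lemma~\ref{Lemma:Sound}. By that lemma, it accepts only true statements. The numbers $L^g$, $|P|$ and $d$ are quasi-polynomial in $m$, and therefore so is the total cost.

Now let the system be random. For fixed $a$, the groups $u_j^a$ use disjoint entries of the array. So they give $L$ independent uniform points of $P$. By Theorem~\ref{Thm:Sampling} and the union bound, all required certificates exist with probability at least
\[ 1-L^g2^{-n}\ge1-2^{(\log m)^{O(1)}-m}=1-o(1). \]
This contradicts Hypothesis~X, and Theorem~\ref{Thm:PairsHard} follows.

\subsection{A variant with constant arity.}\label{Sec:ConstantArity}
We let the arity grow because we had to deal with assignments that violate some of the equations. For exact satisfiability, a constant arity is enough if parity is replaced by a nonlinear predicate.

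Let $k\equiv2\pmod4$. An \emph{XOR-MAJ constraint} is a $k$-tuple of literals on distinct variables. It is satisfied if the parity of the first $k/2$ literals differs from the majority of the last $k/2$. This predicate is a standard candidate for pseudorandom generators with $m^{\Omega(k)}$ outputs~\cite{AL18}.

\begin{theorem}\label{Thm:XorMaj}
Suppose that one of the three problems in Theorem~\ref{Thm:Main} has a zero-error algorithm running in polynomial time. Then there is a $c$ such that, for every constant $k\equiv2\pmod4$, the unsatisfiability of $\lceil m^{c\sqrt k}\rceil$ random XOR-MAJ constraints has a certificate of polynomial cost with probability $1-o(1)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{Lemma:Tasks}, every set of $d^{2C}$ points contains a certified $\rho$-blocking pair, for a rational constant $\rho<1$. Choose an integer $g$ with $2^{-g}\le(1-\rho)/4$, and then $\alpha>0$ with $4ge^{-4\alpha^2}\le(1-\rho)/4$. Set $w=\lceil\alpha\sqrt k\rceil$ and $t=4w+2$. Define $d$, $\phi$ and $P$ as before, with constraints in place of equations.

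Whether $x$ satisfies a constraint depends only on the numbers $\tau_1,\tau_2$ of true literals in its two halves. Let $I=\{i\in\{0,\dots,k/2\}\mid|i-k/4|\le w\}$, and define $v$ from $I$ as before. Let $h_0(z_1,z_2)$ have degree less than $|I|$ in each variable, and be $1$ on the violating pairs in $I^2$ and $0$ on the other pairs in $I^2$. For large $\Lambda$, the polynomial
\[ h=h_0-\Lambda\bigl(v(z_1)+v(z_2)\bigr) \]
is at most $-g$ on $\{0,\dots,k/2\}^2\setminus I^2$. Its total degree is at most $t$. Let $H_x$ be the half-space on which the sum of $h(\tau_1,\tau_2)$ over the group is at least $1$. It contains no group that is entirely satisfied by $x$. A random constraint is violated with probability $1/2$, so the fraction of $P$ outside $H_x$ is at most
\[ 2^{-g}+4ge^{-4w^2/k}\le(1-\rho)/2. \]

We apply Theorem~\ref{Thm:Sampling} with $\gamma=(1-\rho)/2$ to $O(d^{2C})$ disjoint groups of the random instance. With probability $1-o(1)$, they form a certified $(1+\rho)/2$-net. This net meets every $H_x$, so the instance is unsatisfiable. For large $m$, we have used at most $m^{2Ct+1}\le m^{c\sqrt k}$ constraints, where $c$ depends only on $C$ and $\rho$. As $k$ and $g$ are constant, the cost is polynomial.
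\end{proof}

\section{Other geometric range spaces}

On a finite set, every half-space agrees with a ball. So Theorem~\ref{Thm:Main} holds for balls as well. For boxes we use a different point set, which proves Theorem~\ref{Thm:Boxes} for all four kinds of ranges.

Given $C$, let $k$ be the arity that Hypothesis~S provides for $B=2C+1$. Let $d=2m$, with one coordinate for each literal. Let $P\subseteq\cube$ consist of the indicator vectors of all $k$-clauses. For an assignment $x$, let $z\in\cube$ be the indicator vector of the true literals. A clause $p\in P$ is violated by $x$ if and only if $\langle p,z\rangle=0$. As $\|p\|^2=k$ and $\|z\|^2=m$, the violated clauses are exactly the points of $P$ in any one of
\[ \prod_{\ell}\,[0,1-z_\ell/2],\qquad \{p\mid\|p+z\|^2\le k+m\},\qquad \{p\mid\langle p,z\rangle\le0\}. \]
These are a star (and hence a box), a ball and a half-space. They contain exactly $2^{-k}|P|$ points. Therefore every $2^{-k}$-net for $P$ is an unsatisfiable formula.

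Let $K=2^{k+3}$ and $\rho=\gamma=2^{-k-1}$. An algorithm as in Theorem~\ref{Thm:Boxes} satisfies the corresponding condition of Lemma~\ref{Lemma:Tasks} with $\theta=1/2$. So every set of $d^{2C}$ points contains a $\rho$-blocking pair with a certificate of polynomial cost. For large $m$, we have $m^B\ge\frac{4d^{2C}}\gamma\log\frac4\gamma$. By Theorem~\ref{Thm:Sampling}, a random formula with $m^B$ clauses is then a certified $2^{-k}$-net with probability $1-o(1)$. The cost is polynomial, since $|P|\le(2m)^k$. This contradicts Hypothesis~S and proves Theorem~\ref{Thm:Boxes}.

\paragraph{Running time}
An algorithm with running time $T$ gives certificates of cost $\poly(T,m^k)$. So if Hypothesis~S holds even for cost $2^{m^{1-\delta}}$, the same proof excludes time $2^{d^{1-2\delta}}$. The classical constructions take time $2^{O(d\log d)}$ for constant $\eps$ and $n=d^C$.

\paragraph{Star discrepancy for a given measure}
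For every probability measure on $[0,1]^d$, there are $O(d/\eps^2)$ equally weighted nodes that approximate the measure of every star up to $\eps$; see~\cite{AD14}. Such nodes cannot be found efficiently with a guarantee, even if they may be placed anywhere in the cube.

\begin{corollary}
Assume Hypothesis~S. No zero-error algorithm, given $P$ and $\eps$, computes in time $\poly(|P|,d,1/\eps)$ a list of $\poly(d/\eps)$ nodes with star discrepancy at most $\eps$ with respect to the uniform measure on $P$.
\end{corollary}
\begin{proof}
Suppose that there are at most $(d/\eps)^c$ nodes, with $c$ an integer. Take $C=c+2$, the corresponding $K$ from Theorem~\ref{Thm:Boxes}, and $\eps=1/K$. On $\cube$, every star agrees with a star whose upper corner lies in $\{1/2,1\}^d$. To count the nodes in such a star, it suffices to know which of their coordinates exceed $1/2$. For large $d$, this takes at most $d(dK)^c\le d^C$ bits. So we obtain a summary with error $n/K$, contradicting Theorem~\ref{Thm:Boxes}.
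\end{proof}

\section{Conclusion}

The difficulty of verifying nets in high dimension cannot be avoided by constructing them in a clever way: any construction with a guarantee also yields certificates for random samples. Under Hypothesis~X, algorithms that accept a tiny failure probability reach the bounds of VC theory for half-spaces, while those that do not are left with the trivial ones.

Three questions remain. First, Radon's theorem gives blocking pairs with $\rho=1-1/(d+1)$, and Theorem~\ref{Thm:PairsHard} excludes every constant $\rho<1$. It would be interesting to locate the threshold between the two. Second, the constant $K$ in Theorem~\ref{Thm:Boxes} depends on $C$. We do not know whether boxes admit deterministic nets of size $d^{f(\eps)}$ in time $(nd)^{f(\eps)}$ for some function $f$. Third, our hypotheses concern the average case, and Theorem~\ref{Thm:Equivalence} explains why they are the natural ones. We do not know whether a worst-case assumption such as $\mathrm{NP}\ne\mathrm{coNP}$ would suffice.

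\end{document}
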